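\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumitem,mathtools,amssymb,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\upd{\textup{d}}
\newcommand\upe{\textup{e}}
\newcommand\upini{\textup{ini}}
\newcommand{\vect}[1]{\bm{\mathbf{#1}}}
\newcommand\veL{\vect{L}}
\newcommand\veC{\vect{C}}
\newcommand\veu{\vect{u}}
\newcommand\vev{\vect{v}}
\newcommand\vew{\vect{w}}
\newcommand\vef{\vect{f}}
\newcommand\veg{\vect{g}}
\newcommand\vez{\vect{0}}
\newcommand\veo{\vect{1}}
\newcommand\caP{\mathcal{P}}
\newcommand\cbQ{\bm{\mathcal{Q}}}
\newcommand\cbC{\bm{\mathcal{C}}}
\newcommand\cbS{\bm{\mathcal{S}}}
\DeclareMathOperator{\diag}{diag}

\title[Comparison up to a constant for KPP systems]{A comparison principle up to a constant for non-cooperative Fisher--KPP systems in arbitrary media}
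\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fisher--KPP systems with a cooperative linear part and a competitive, possibly nonlocal, quadratic part do not preserve the order of solutions. We prove that they preserve it up to a multiplicative constant, uniformly in time and space: every solution stays within a fixed factor of the solution of one cooperative system with the same initial condition. The coefficients are merely bounded and measurable, with no periodicity and no sign condition on the growth rates. More generally, up to such a factor, bounded solutions depend on the nonlinearity only through its order of vanishing at zero. We deduce a correspondence between the entire solutions of the two systems, the conjectured algebraic extinction rate in the critical case, and a Freidlin--G\"artner formula in space-time stationary ergodic media. The main tool is a Harnack inequality with no time gap and an arbitrarily small remainder.
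\end{abstract}

\maketitle

\section{Introduction}

We consider a vector $\veu(t,x)$ of $N\geq1$ densities, with $x\in\R^n$ and $n\geq 1$, that evolves according to
\begin{equation}\label{KPP}\tag{KPP}
\diag(\caP_i)\veu=\veL\veu-\cbC[\veu]\circ\veu .
\end{equation}
Here $\circ$ is the component-wise product, $\caP_i=\partial_t-\nabla\cdot(A_i(t,x)\nabla)+q_i(t,x)\cdot\nabla$ for $i\in[N]=\{1,\dots,N\}$, and
\[
\cbC[\veu](t,x)=\veC(t,x)\veu(t,x)+\int_{\R^n}\vect{\Phi}(t,x,y)\veu(t,y)\,\upd y .
\]
The $N\times N$ matrices $\veL(t,x)$, $\veC$ and $\vect{\Phi}$ have entries $l_{i,j}$, $c_{i,j}$ and $\phi_{i,j}$. The choice $\vect\Phi=\vez$ gives mutation--competition systems. The choice $N=1$, $\veC=\vez$ gives the nonlocal Fisher--KPP equation. Solutions are nonnegative. They are either entire, that is, defined for all $t\in\R$, or issued from a bounded Borel initial condition
\begin{equation}\label{IC}\tag{IC}
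\veu(0,\cdot)=\veu_{\upini}\geq\vez .
\end{equation}

Throughout, the coefficients are Borel measurable and the following holds for some $\rho\geq1$.
\begin{enumerate}[label=$({\mathsf{A}}_{\arabic*})$]
\item\label{A1} \emph{Ellipticity and boundedness.} Each $A_i$ is symmetric with eigenvalues in $[1/\rho,\rho]$, and $|q_i|,|l_{i,j}|\leq\rho$.
\item\label{A2} \emph{Linear cooperation.} If $i\neq j$, then $l_{i,j}\geq0$.
\item\label{A3} \emph{Irreducibility on average.} For every $(t,x)$ and every nonempty $I\subsetneq[N]$, there are $i\notin I$ and $j\in I$ such that $\int_t^{t+\rho}\int_{B(x,\rho)}l_{i,j}\geq1/\rho$.
\item\label{A4} \emph{Competition.} One has $0\leq c_{i,j}\leq\rho$ and $0\leq\phi_{i,j}(t,x,y)\leq\rho\,\upe^{-|x-y|^2/\rho}$. For each $i$, either $c_{i,i}\geq1/\rho$ everywhere, or $\phi_{i,i}(t,x,y)\geq1/\rho$ whenever $|x-y|\leq1/\rho$.
\end{enumerate}
No recurrence in time or space is required, and the growth rates $l_{i,i}$ may have any sign. The periodic systems of Girardin \cite{Gi23} satisfy these assumptions.

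Earlier work on the long-time behavior of such models covers in particular:
\begin{itemize}
\item systems with constant coefficients \cite{BES,GR,Gi18};
\item two-component systems in one-dimensional periodic media \cite{AG,GM};
\item systems of any size in space-time periodic media \cite{Gi23,GN}, and a space periodic variant with nonlocal dispersal \cite{VX};
\item the nonlocal Fisher--KPP equation \cite{HR,Pe,BHR20} and the cane toads equation with bounded traits \cite{BHR17}, in homogeneous media.
\end{itemize}

The common obstacle is the failure of the comparison principle. The sharpest general substitute we know of comes from the present-time Harnack inequality of Bouin, Henderson and Ryzhik \cite{BHR17,BHR20}, adapted to systems in \cite{Gi23}. It reads $u_j\leq Cu_i^p$ with $p<1$, and it traps $\veu$ between solutions of two monotone problems with \emph{different} nonlinearities. These two problems must then be solved separately, for each medium and each question, and their solutions need not have the same order of magnitude. The loss cannot be removed from the inequality, which is false for $p=1$ \cite{BHR17}.

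We show that it can be removed from the conclusion. Let
\[
\cbQ=\diag(\caP_i)-\veL .
\]
In every medium, $\veu$ is bounded above and below, for all times, by constant multiples of the solution of the single cooperative system
\begin{equation}\label{Coop}\tag{Coop}
\cbQ\vev=-\vev\circ\vev .
\end{equation}

\subsection{Organization of the paper}
The results are stated and discussed in the rest of this section. Section 2 gathers the estimates we need, the main one being Proposition \ref{prop:harnack}. The theorems are proved in Section 3.

\subsection{Motivations}
In population models such as that of Elliott and Cornell \cite{EC}, $\cbQ$ describes dispersal, growth and mutations at low density, and $\cbC$ records who competes with whom and at what distance. The operator $\cbC$ is hard to measure, and it can create multiple steady states or oscillations \cite{Gi18b,Gi20}. One would like to know which predictions are insensitive to it.

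In mathematical terms, this is the question raised in \cite{Gi23}: how much of the monotone KPP theory survives without a comparison principle? General heterogeneities, logarithmic delays and the critical extinction rate are mentioned there as cases in point. Our answer is that every property that is unaffected by a bounded multiplicative error survives.

\subsection{Notations}
Inequalities between vectors are component-wise. We write $\veo=(1,\dots,1)$, $\veu^{\circ r}=(u_i^r)_{i\in[N]}$ and $\|\vef\|=\max_i\sup|f_i|$. A constant is \emph{structural} if it depends only on $n$, $N$ and $\rho$. The letter $C$ denotes positive constants that may change from line to line.

Given $R\geq1$ and a nonnegative function $\veu$, its lower and upper local densities are
\begin{align*}
u_\flat(t,x)&=\inf\left\{u_j(s,y)\ \middle|\ j\in[N],\ s\in[t-R,t],\ |y-x|\leq R\right\},\\
u_\sharp(t,x)&=\sup\left\{\upe^{-|y-x|^2/R}\,u_j(s,y)\ \middle|\ j\in[N],\ s\in[t-R,t],\ y\in\R^n\right\}.
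\end{align*}
Thus $u_\flat\leq u_i\leq u_\sharp$ for every $i$. Finally, $\vect\Gamma(t,x;s,y)$ is the fundamental matrix of $\cbQ$. It is constructed in Section \ref{sec:gauss}, where the notion of solution is also made precise.

\subsection{Results}

Our main result is the following.

\begin{thm}\label{thm:main}
For every $M>0$ there exists $K\geq1$, depending only on $n$, $N$, $\rho$ and $M$, such that the following holds.

If $\|\veu_{\upini}\|\leq M$, then the solutions $\veu$ of \eqref{KPP} and $\vev$ of \eqref{Coop} with initial condition $\veu_{\upini}$ satisfy
\begin{equation}\label{eq:main}
K^{-1}\vev\leq\veu\leq K\vev\quad\text{in }[0,+\infty)\times\R^n .
\end{equation}
\end{thm}

The comparison principle is therefore true up to a constant: this is the case $k=1$ of the next statement. Larger values of $k$ give subadditivity with respect to the initial condition.

\begin{cor}\label{cor:comparison}
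Let $\veu,\veu^1,\dots,\veu^k$ solve systems of the form \eqref{KPP} with the same $\cbQ$, possibly different competition operators satisfying \ref{A4}, and initial conditions bounded by $M$.

If $\veu_{\upini}\leq\veu^1_{\upini}+\dots+\veu^k_{\upini}$, then $\veu\leq K^2(\veu^1+\dots+\veu^k)$ in $[0,+\infty)\times\R^n$.
\end{cor}

The form of the competition is in fact irrelevant. It is enough that the per capita mortality lie between multiples of the same power of the two local densities.

\begin{thm}\label{thm:general}
Let $p,a,b,M>0$ and $R\geq1$. There exist $\varepsilon>0$ and $K\geq1$, depending only on these numbers and on $n,N,\rho$, such that the following holds.

Let $\vez\leq\veu\leq M\veo$ solve $\cbQ\veu=-\veg\circ\veu$ for $t>0$, where $\veg$ is Borel, $\|\veg\|\leq b$ and
\begin{equation}\label{eq:hypg}
a\,u_\flat^p-\varepsilon\,u_\sharp^p\leq g_i\leq b\,u_\sharp^p\quad\text{in }[R,+\infty)\times\R^n,\text{ for all }i\in[N].
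\end{equation}
Then \eqref{eq:main} holds, with $\vev$ the solution of $\cbQ\vev=-\vev^{\circ(1+p)}$ such that $\vev(0,\cdot)=\veu(0,\cdot)$.
\end{thm}

We turn to consequences. The first one concerns steady states, fronts and all other entire solutions.

\begin{thm}\label{thm:entire}
There is a structural constant $K$ with the following property. For every bounded entire solution $\veu$ of \eqref{KPP} there is a bounded entire solution $\vev$ of \eqref{Coop} such that $K^{-1}\vev\leq\veu\leq K\vev$ in $\R\times\R^n$. Conversely, for every such $\vev$ there is such a $\veu$.
\end{thm}

The second one reduces persistence and extinction of uniformly positive solutions, with their rates, to the logistic equation.

\begin{thm}\label{thm:rate}
Assume that $\cbQ\bm\psi=\lambda\bm\psi$ for some $\lambda\in\R$ and some bounded $\bm\psi$ with $\min_i\inf\psi_i>0$. Let $y'=-\lambda y-y^2$, $y(0)=1$.

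Then every solution of \eqref{KPP}--\eqref{IC} satisfies $\veu\leq Cy(t)\veo$ for some $C$. If $\min_i\inf u_{\upini,i}>0$, then also $\veu\geq C^{-1}y(t)\veo$. In particular, for $\lambda=0$ the sharp extinction rate is $1/t$.
\end{thm}

For the last result, the medium is random. We call it \emph{stationary ergodic} if $\R^{1+n}$ acts on a probability space by a measurable, measure-preserving and ergodic group of shifts $\sigma_{(t,x)}$, if $A_i$, $q_i$, $\veL$ at $(t,x)$ are measurable functions of $\sigma_{(t,x)}\omega$, and if \ref{A1}--\ref{A3} hold with a deterministic $\rho$. Nothing beyond \ref{A4} is asked of $\cbC$. For $z,c\in\R^n$, we set
\begin{equation}\label{eq:lyap}
\lambda_{1,z}=-\lim_{t\to+\infty}\frac1t\ln\int_{\R^n}\upe^{-z\cdot x}\,\Gamma_{i,j}(t,x;0,0)\,\upd x,
\qquad
\Lambda(c)=\inf_{z\in\R^n}(z\cdot c-\lambda_{1,z}).
\end{equation}
We will check that the limit exists almost surely and depends neither on $\omega$ nor on $(i,j)$, and that $W=\{\Lambda>0\}$ is a bounded open convex set, possibly empty.

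\begin{thm}\label{thm:FG}
Assume that the medium is stationary ergodic. The following statements hold almost surely, for all solutions of \eqref{KPP}--\eqref{IC} such that $\veu_{\upini}$ is compactly supported and not almost everywhere zero.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $i$, $t^{-1}\ln u_i(t,tc)\to\min(\Lambda(c),0)$ locally uniformly in $c\in\R^n$. Moreover $\veu(t,tc)\to\vez$ uniformly on closed subsets of $\{\Lambda<0\}$.
\item For each $c\in W$, outside a null set that may depend on $c$,
\[
\lim_{\delta\to0}\limsup_{T\to+\infty}\frac1T\left|\left\{t\in[0,T]\ \middle|\ \min_i u_i(t,tc)<\delta\right\}\right|=0 .
\]
\item Suppose in addition that, for some $c_0\in\R^n$,
\begin{equation}\label{eq:unif}
\lim_{t\to+\infty}\ \inf_{(s,y)\in\R\times\R^n}\Gamma_{1,1}(s+t,y+tc_0;s,y)=+\infty .
\end{equation}
Then $\liminf_{t\to+\infty}\min_i\inf_{c\in V}u_i(t,tc)>0$ for every compact $V\subset W$.
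\end{enumerate}
\end{thm}

When $\lambda_1=\sup_z\lambda_{1,z}$ is negative, $W$ contains $0$, and its radius in a unit direction $e$ is given by the Freidlin--G\"artner formula \cite{GF}:
\[
\sup\{c\geq 0\ |\ ce\in W\}=\inf_{|e'|=1,\ e\cdot e'>0}\ \inf_{\mu>0}\frac{-\lambda_{1,-\mu e'}}{\mu\,e\cdot e'} .
\]

\subsection{Comments}

We are not aware of an earlier estimate like \eqref{eq:main}, even with constant coefficients. Its scope is limited by the following facts.
\begin{itemize}
\item The ratio $u_i/v_i$ need not converge, since \eqref{KPP} can oscillate in a homogeneous medium \cite{Gi20}.
\item Assumption \ref{A3} cannot be dropped. When $\veL$ is diagonal, competitive exclusion can send $u_2$ to $0$ while $v_2$ persists.
\item The exponent $p$ matters. When $N=1$ and $\veL=\vez$, spatially constant solutions decay like $t^{-1/p}$.
\item Some decay of $\vect\Phi$ is needed. Slowly decaying kernels delay the front by a power of $t$ \cite{Pe,BHR20}.
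\end{itemize}

For bounded solutions, Theorem \ref{thm:general} covers delayed competition, kernels that vanish near the diagonal, and types that are regulated only by other types. The term $-\varepsilon u_\sharp^p$ even allows weak facilitation. In that case the reaction is no longer bounded by its linearization, so the KPP inequality itself fails.

Since \eqref{eq:main} gives $\{v_i\geq K\delta\}\subset\{u_i\geq\delta\}\subset\{v_i\geq\delta/K\}$, results on level sets transfer with no error in position. For example, let $n=N=1$ and $\cbQ=\partial_t-\partial_{xx}-l(x)$, with $l$ positive, $1$-periodic and of class $\mathcal C^1$. Take a nonzero compactly supported initial condition with values in $[0,1]$. Hamel, Nolen, Roquejoffre and Ryzhik \cite[Theorem 1.1]{HNRR} proved that the solution of $\cbQ w=-lw^2$ passes from $1-\delta$ to $\delta$, on the half-line $x\geq0$, within bounded distance of $c^\star t-\frac{3}{2\mu^\star}\ln t$. Here $c^\star$ is the minimal speed and $\mu^\star$ the associated decay rate. By Corollary \ref{cor:comparison}, the small level sets have this same position for every competition satisfying \ref{A4}, even a nonlocal and nonperiodic one. For $N\geq 2$, the problem of the logarithmic delay is reduced in the same way to \eqref{Coop}. We do not study that cooperative problem here.

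Theorem \ref{thm:entire} plays the same role for fronts. For $n=1$, call a bounded entire solution a front with position $X(t)$ if, uniformly in $t$, it tends to $\vez$ as $x-X(t)\to+\infty$ and its components stay away from $0$ as $x-X(t)\to-\infty$. Then \eqref{KPP} and \eqref{Coop} admit exactly the same front positions. Existence and nonexistence can thus be decided by monotone methods such as those of \cite{DLS,NRRZ}. The theorem does not say that the front obtained from a pulsating wave is pulsating. For that question, see \cite{GN}.

In periodic media, the assumption of Theorem \ref{thm:rate} holds with $\lambda$ the periodic principal eigenvalue. The case $\lambda=0$ proves the algebraic decay conjectured in \cite[Remark 3.1]{Gi23}. For local competition, the upper bound alone only requires $c_{i,i}\geq1/\rho$. The matching lower bound uses Theorem \ref{thm:main}.

For a randomly shifted periodic medium, the $\lambda_{1,z}$ are the principal eigenvalues used in \cite{Gi23}, and \eqref{eq:unif} holds for all $c_0\in W$. Theorem \ref{thm:FG} thus extends the spreading theorem of \cite{Gi23}. In general, a random medium can contain arbitrarily large hostile regions, so uniform positivity cannot be expected without a condition like \eqref{eq:unif}. Scalar equations in random or general media are studied in \cite{GF,NX,BN,ZZ,Zl}. The superadditivity argument below is classical in that context, see in particular \cite{NX}.

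The proof of Theorem \ref{thm:general} has two ingredients. The first is an inequality of the form
\[
u_\sharp^{1+p}\leq D_\eta\,u_\flat^{1+p}+\eta Z_i,
\]
where $\eta$ is arbitrarily small and $\vect Z$ is the linear evolution of $\veu^{\circ(1+p)}$ from a fixed time earlier. Bounding a power of a solution by the evolution of that power is the idea of Wang's Harnack inequality \cite{Wa}. Wang relies on curvature bounds, and \cite{BHR17} on Varadhan's small-time asymptotics. Neither is available here, and we use a decomposition over many long time scales instead. The second ingredient is a corrector that absorbs $\eta\vect Z$, in the spirit of the Lyapunov--Krasovskii functionals of delay equations.

\section{Preliminaries}

\subsection{Gaussian estimates for linear cooperative systems}\label{sec:gauss}

Let $H(t,x)=(4\pi t)^{-n/2}\upe^{-|x|^2/4t}$. We use the following classical facts, for which we refer to Aronson \cite{Ar}. Under \ref{A1}, the scalar operator $\caP_i-l_{i,i}$ has a fundamental solution $G_i(t,x;s,y)$. It is continuous for $t>s$, it is the limit of the fundamental solutions with mollified coefficients, and it satisfies the Chapman--Kolmogorov identity. There is a structural $\alpha\geq1$ such that, for $0<t-s\leq1$,
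\begin{equation}\label{eq:aronson}
\alpha^{-1}H\left((t-s)/\alpha,x-y\right)\leq G_i(t,x;s,y)\leq\alpha H\left(\alpha(t-s),x-y\right).
\end{equation}
Bounded weak solutions with bounded right-hand side are given by Duhamel's formula and satisfy uniform interior H\"older estimates. By iteration, \eqref{eq:aronson} holds for all $t>s$ with prefactors $\alpha^{\mp(1+t-s)}$.

Let $\veL'$ be the off-diagonal part of $\veL$. We define $\vect\Gamma=\sum_{k\geq0}\vect\Gamma^{k}$, where $\vect\Gamma^0=\diag(G_i)$ and
\[
\vect\Gamma^{k+1}(t,x;s,y)=\int_s^t\int_{\R^n}\vect\Gamma^0(t,x;t',z)\veL'(t',z)\vect\Gamma^k(t',z;s,y)\,\upd z\,\upd t' .
\]
The entries of $\vect\Gamma^k$ are nonnegative and at most $\alpha^{k+1+t-s}\frac{(N\rho(t-s))^k}{k!}H(\alpha(t-s),x-y)$. Hence
\begin{equation}\label{eq:upper}
0\leq\Gamma_{i,j}(t,x;s,y)\leq C(\delta_{ij}+t-s)\,\upe^{C(t-s)}H(\alpha(t-s),x-y)
\end{equation}
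with $C$ structural. The positive operators $\cbS(t,s)\vef=\int\vect\Gamma(t,\cdot\,;s,y)\vef(y)\,\upd y$ solve the linear Cauchy problem and satisfy $\cbS(t,t')\cbS(t',s)=\cbS(t,s)$, with $\cbS(s,s)$ the identity.

All solutions and right-hand sides below are bounded on bounded time intervals. The equation $\cbQ\vew=\vef$ for $t>s$ is understood in the weak sense, or equivalently as
\begin{equation}\label{eq:duhamel}
\vew(t)=\cbS(t,s)\vew(s)+\int_s^t\cbS(t,t')\vef(t')\,\upd t' .
\end{equation}

\begin{prop}\label{prop:gauss}
There are structural $T_0,\beta\geq1$ such that, for $t-s\geq T_0$ and all $i,j,x,y$,
\begin{equation}\label{eq:G}
\exp\left(-\beta(t-s)-\frac{\beta|x-y|^2}{t-s}\right)\leq\Gamma_{i,j}(t,x;s,y)\leq\exp\left(\beta(t-s)-\frac{|x-y|^2}{\beta(t-s)}\right).
\end{equation}
\end{prop}

\begin{proof}
The upper bound follows from \eqref{eq:upper}. For the lower bound, let $T_0=2N(\rho+2)$, $B=B(x,\rho)$ and $t_k=t-(N-k)(\rho+2)$ for $k\in[N]$. Let $\vew$ be the $j$-th column of $\vect\Gamma(\cdot,\cdot\,;s,y)$ and let $\delta=\inf_BG_j(t_1,\cdot\,;s,y)$. Since $t_1-s\geq(t-s)/2$, the scalar estimate gives
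\[
\delta\geq\exp\left(-C(t-s)-C|x-y|^2/(t-s)\right).
\]

We claim that for each $k\in[N]$ there is a set $I_k$ of $k$ indices such that $w_i(t_k,\cdot)\geq\delta/C$ in $B$ for $i\in I_k$. The case $k=N$ is the desired bound.

Take $I_1=\{j\}$, and suppose that $I_k$ is constructed, with $k<N$. Each $G_i$ is at least $1/C$ between points of $B$ when the time gap lies in $[1,\rho+2]$. So the components in $I_k$ are at least $\delta/C$ in $[t_k+1,t_{k+1}]\times B$. Choose $i\notin I_k$ and $i'\in I_k$ by applying \ref{A3} at $(t_k+1,x)$. For $x'\in B$, the scalar Duhamel formula yields
\[
w_i(t_{k+1},x')\geq\int_{t_k+1}^{t_k+1+\rho}\int_BG_i(t_{k+1},x';t',z)\,(l_{i,i'}w_{i'})(t',z)\,\upd z\,\upd t'\geq\delta/C .
\]
Thus $I_{k+1}=I_k\cup\{i\}$ is suitable.
\end{proof}

The usual Harnack inequality, with a time gap, follows. We need it only for Theorem \ref{thm:FG}.

\begin{cor}\label{cor:gap}
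Let $T_1=2\beta^2T_0$. For $t-s\geq T_0$ and all indices and points,
\[
\Gamma_{i,j}(t,x;s,y)\leq C\upe^{|x-x'|^2+|y-y'|^2}\,\Gamma_{i',j'}(t+T_1,x';s-T_1,y').
\]
\end{cor}

\begin{proof}
We have $\beta|x'-z|^2/T_1\leq|x-z|^2/(\beta T_0)+|x-x'|^2$. Hence \eqref{eq:G} gives, for all $k$ and $z$,
\[
\Gamma_{i,k}(t,x;t-T_0,z)\leq C\upe^{|x-x'|^2}\Gamma_{i',k}(t+T_1,x';t-T_0,z).
\]
By the Chapman--Kolmogorov identity, $t-T_0$ can be replaced by $s$. The same argument applies to the backward variables.
\end{proof}

\subsection{Comparison principle for cooperative systems}

\begin{lem}\label{lem:max}
Let $\|\veg\|\leq b$. If $\cbQ\vew+\veg\circ\vew\geq\vez$ for $t\in(s,T)$ and $\vew(s)\geq\vez$, then $\vew\geq\vez$ for $t\in[s,T]$.
\end{lem}

\begin{proof}
The function $\widetilde\vew=\upe^{bt}\vew$ satisfies $\cbQ\widetilde\vew\geq-2b\,\widetilde\vew^-$, where $\widetilde\vew^-\geq\vez$ is its negative part. By \eqref{eq:upper} and \eqref{eq:duhamel}, $\|\widetilde\vew^-(t)\|\leq C\int_s^t\|\widetilde\vew^-\|$. Gr\"onwall's lemma concludes.
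\end{proof}

We record three standard consequences. First, if $\cbQ\veu=-\veg\circ\veu$ with $\|\veg\|\leq b$ and $\veu(s)\geq\vez$, then
\begin{equation}\label{eq:linear}
\upe^{-b(t-s)}\cbS(t,s)\veu(s)\leq\veu(t)\leq\upe^{b(t-s)}\cbS(t,s)\veu(s),
\end{equation}
and $\veu(t)\leq\cbS(t,s)\veu(s)$ if $\veg\geq\vez$. Second, nonnegative sub- and super-solutions of $\cbQ\vev=-\vev^{\circ(1+p)}$ that are initially ordered remain ordered. Third, the Cauchy problems for this system and for \eqref{KPP} are globally well posed. Indeed, a fixed point in \eqref{eq:duhamel} gives a unique local solution, which is nonnegative and lies below the linear solution.

\subsection{Global boundedness estimates}

Bounds of the following type are known in special cases \cite{HR,Pe,Gi23}.

\begin{prop}\label{prop:bound}
There is a structural $M_0$ such that solutions of \eqref{KPP}--\eqref{IC} satisfy $\|\veu\|\leq M_0\max(1,\|\veu_{\upini}\|)$, and bounded entire solutions satisfy $\|\veu\|\leq M_0$.
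\end{prop}

\begin{proof}
Suppose that $\veu\leq M\veo$ in $[t-1,t]\times\R^n$ and that $u_i(t,x)\geq M/2>0$. We show that $M\leq C$, with $C$ structural. This suffices: one takes for $M$ the supremum of an entire solution, or the supremum over $[0,T]$ of a solution of the Cauchy problem, which is at most $C\|\veu_{\upini}\|$ for $t\leq1$.

Let $B=B(x,1/(2\rho))$ and $\veg=\cbC[\veu]$. By \eqref{eq:upper}, there is a structural $\delta\in(0,1/2)$ such that, for $s\in[t-2\delta,t-\delta]$, the indices $j\neq i$ and the points $y\notin B$ contribute at most $M/4$ to $(\cbS(t,s)\veu(s))_i(x)$. Writing $\Gamma(y)=\Gamma_{i,i}(t,x;s,y)$, we get
\[
\int_B\Gamma(y)u_i(s,y)\,\upd y\geq M/4,\qquad \Gamma\leq C .
\]
It follows that $\int_B\Gamma\,g_iu_i(s,\cdot)\geq M^2/C$. In the first case of \ref{A4}, this is the Cauchy--Schwarz inequality. In the second case, it holds because $g_i(s,\cdot)\geq\rho^{-1}\int_Bu_i(s,\cdot)\geq M/C$ in $B$. Now \eqref{eq:duhamel}, started at time $t-1$, gives $0\leq u_i(t,x)\leq CM-\delta M^2/C$.
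\end{proof}

\subsection{Present-time Harnack inequality with a small remainder}

The next proposition is the key estimate. It is false with $\eta=0$, already for the heat equation.

\begin{prop}\label{prop:harnack}
Let $r>1$ and $R\geq1$. There is $\tau>R$, depending only on $n,N,\rho,r,R$, and for every $\eta>0$ there is $D_\eta>0$, depending also on $\eta$, such that the following holds.

For all $(t,x)$, all $i\in[N]$ and all bounded $\vef\geq\vez$, the function $\vect h(s)=\cbS(s,t-\tau)\vef$ satisfies
\begin{equation}\label{eq:harnack}
h_\sharp(t,x)^r\leq D_\eta\,h_\flat(t,x)^r+\eta\left(\cbS(t,t-\tau)\vef^{\circ r}\right)_i(x).
\end{equation}
\end{prop}

\begin{proof}
By translation, we take $(t,x)=(0,0)$. Let $E=\R^n\times[N]$, with the product $\upd\xi$ of the Lebesgue and counting measures. For $\xi=(y,j)\in E$, we write $|\xi|=|y|$. We view $\vef$ as a scalar function $f$ on $E$, and $\vect\Gamma$ as a scalar kernel $\Gamma(t,\xi';s,\xi)$.

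Fix an integer $J>32\beta^2/(r-1)$, and set
\[
\theta_k=4^k(R+T_0)\quad(k\in[J]),\qquad\tau=\theta_J .
\]
Fix $t'\in[-R,0]$ and $\xi'=(x',j')\in E$, and let $\xi_0=(0,i)$. We compare the two measures
\[
\mu(\upd\xi)=\upe^{-|x'|^2/R}\,\Gamma(t',\xi';-\tau,\xi)\,\upd\xi,\qquad
\nu(\upd\xi)=\Gamma(0,\xi_0;-\tau,\xi)\,\upd\xi .
\]
The number $h_\sharp(0,0)$ is the supremum of $\int f\,\upd\mu$ over $(t',\xi')$, and the last term of \eqref{eq:harnack} is $\eta\int f^r\upd\nu$. By \eqref{eq:G}, the density $F=\upd\mu/\upd\nu$ is well defined. In this proof, $C$, $C_1$ and $C_2$ depend only on $n,N,\rho,r,R$.

\smallskip
\emph{Step 1: a Gaussian bound for trajectories.}
By the Chapman--Kolmogorov identity, $\mu$ is the last marginal of the measure $\Pi$ on $E^J$ with density
\[
\pi(\xi_1,\dots,\xi_J)=\upe^{-|x'|^2/R}\,\Gamma(t',\xi';-\theta_1,\xi_1)\prod_{k=2}^J\Gamma(-\theta_{k-1},\xi_{k-1};-\theta_k,\xi_k).
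\]
Let $y_k$ be the spatial part of $\xi_k$, so that $y_0=0$. Set $\chi_0=0$ and
\[
\chi_k=\frac{|y_k|}{\sqrt{\theta_k}},\qquad\zeta_k=\frac{|y_k-y_{k-1}|}{\sqrt{\theta_k}}\qquad(k\in[J]).
\]
The time gap in the $k$-th kernel belongs to $[T_0,\theta_k]$. Moreover, since $R\leq\beta\theta_1$,
\[
\frac{|x'|^2}R+\frac{|x'-y_1|^2}{\beta\theta_1}\geq\frac{\zeta_1^2}{2\beta}.
\]
Thus \eqref{eq:G} gives $\pi\leq C\exp(-\sum_k\zeta_k^2/(2\beta))$. Next, $\chi_k\leq\zeta_k+\chi_{k-1}/2$, so the triangle inequality in $\R^J$ gives $\sum_k\chi_k^2\leq4\sum_k\zeta_k^2$. Therefore
\[
\pi\leq C\prod_{k=1}^J\upe^{-\chi_k^2/(8\beta)} .
\]
Integrating, we obtain for all $\lambda,\varrho\geq0$
\begin{equation}\label{eq:tails}
\Pi\left(\min_{k\in[J]}\chi_k^2>\lambda\right)\leq C_2\,\upe^{-J\lambda/(16\beta)},\qquad
\mu(|\xi|\geq\varrho)\leq C\upe^{-\varrho^2/(16\beta\tau)} .
\end{equation}

\smallskip
\emph{Step 2: a high moment of $F$.}
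Let $\lambda\geq0$ and $k\in[J]$. If $|\xi|^2\leq\lambda\theta_k$, then by \eqref{eq:G}
\[
\Gamma(t',\xi';-\theta_k,\xi)\leq\upe^{\beta\tau}\leq\upe^{2\beta\tau+\beta\lambda}\,\Gamma(0,\xi_0;-\theta_k,\xi).
\]
Let $\Sigma\subset E$ be a Borel set, with indicator function $1_\Sigma$. Using the Chapman--Kolmogorov identity twice,
\begin{align*}
\Pi(\chi_k^2\leq\lambda,\ \xi_J\in\Sigma)
&\leq\int_{|\xi|^2\leq\lambda\theta_k}\Gamma(t',\xi';-\theta_k,\xi)\left(\cbS(-\theta_k,-\tau)1_\Sigma\right)(\xi)\,\upd\xi\\
&\leq\upe^{2\beta\tau+\beta\lambda}\,\nu(\Sigma).
\end{align*}
Summing over $k$ and using \eqref{eq:tails}, we find
\[
\mu(\Sigma)\leq C_1\upe^{\beta\lambda}\nu(\Sigma)+C_2\,\upe^{-J\lambda/(16\beta)} .
\]
The number of scales $J$ improves the second exponent and does not affect the first. For $\Sigma=\{F>2C_1\upe^{\beta\lambda}\}$, the first term on the right is at most $\mu(\Sigma)/2$. Consequently
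\[
\mu(F>w)\leq Cw^{-J/(16\beta^2)}\quad\text{for all }w\geq2C_1 .
\]
Since $J/(16\beta^2)>2/(r-1)$ and $\mu(E)\leq C$, this yields
\begin{equation}\label{eq:moment}
\int_EF^{2/(r-1)}\,\upd\mu\leq C .
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
Let $\varrho>0$. On $\{|\xi|<\varrho\}$, the density of $\mu$ is at most $\upe^{\beta\tau}$. On the same set, by \eqref{eq:G}, $\Gamma(t'',\xi'';-\tau,\xi)$ is bounded below by a positive constant, uniformly in $t''\in[-R,0]$ and $|\xi''|\leq R$. Hence, for some $C_\varrho$,
\[
\int_{|\xi|<\varrho}f\,\upd\mu\leq C_\varrho\,h_\flat(0,0).
\]
On the complement, we use H\"older's inequality for $\nu$, then the Cauchy--Schwarz inequality for $\mu$ together with \eqref{eq:moment}:
\begin{align*}
\left(\int_{|\xi|\geq\varrho}fF\,\upd\nu\right)^r
&\leq\left(\int_{|\xi|\geq\varrho}F^{1/(r-1)}\,\upd\mu\right)^{r-1}\int_Ef^r\,\upd\nu\\
&\leq C\mu(|\xi|\geq\varrho)^{(r-1)/2}\int_Ef^r\,\upd\nu .
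\end{align*}
By \eqref{eq:tails}, we can choose $\varrho$, independently of $(t',\xi')$, so that the coefficient of $\int f^r\upd\nu$ is at most $2^{1-r}\eta$. Then
\[
\left(\int_Ef\,\upd\mu\right)^r\leq2^{r-1}C_\varrho^r\,h_\flat(0,0)^r+\eta\int_Ef^r\,\upd\nu .
\]
Taking the supremum over $(t',\xi')$ gives \eqref{eq:harnack}.
\end{proof}

\section{Proofs}

We begin with the general statement, Theorem \ref{thm:general}, and specialize it to \eqref{KPP}. The remaining theorems then become statements about \eqref{Coop}.

\subsection{Comparison for general nonlinearities (Theorem \ref{thm:general})}

Let $r=1+p$, and let $\tau$ be given by Proposition \ref{prop:harnack}. In this subsection, constants depend only on the parameters listed in the theorem. We define
\[
\vect Y(t)=\int_{\max(t-\tau,0)}^t\cbS(t,s)\veu(s)^{\circ r}\,\upd s,\qquad
\vect Z(t)=\begin{cases}\cbS(t,t-\tau)\veu(t-\tau)^{\circ r}&\text{if }t\geq\tau,\\ \vez&\text{if }t<\tau.\end{cases}
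\]
Subtracting a small multiple of $\vect Y$ from $\veu$ will produce a super-solution of a cooperative system, and adding a multiple will produce a sub-solution.

\begin{lem}\label{lem:corrector}
Let $\kappa=M^p\tau\upe^{b\tau}$. Then
\begin{equation}\label{eq:Y}
\cbQ\vect Y=\veu^{\circ r}-\vect Z,\qquad\vez\leq\vect Y\leq\kappa\veu .
\end{equation}
Moreover, for every $\eta>0$ there is $D_\eta>0$ such that
\begin{equation}\label{eq:key}
u_\sharp^r\leq D_\eta u_\flat^r+\eta Z_i\quad\text{in }[\tau,+\infty)\times\R^n,\text{ for all }i\in[N].
\end{equation}
These statements do not use \eqref{eq:hypg}.
\end{lem}

\begin{proof}
For $t\geq\tau$, the composition rule for $\cbS$ gives
\[
\int_0^t\cbS(t,s)\vect Z(s)\,\upd s=\int_0^{t-\tau}\cbS(t,s)\veu(s)^{\circ r}\,\upd s .
\]
Hence $\vect Y(t)=\int_0^t\cbS(t,s)(\veu^{\circ r}-\vect Z)(s)\,\upd s$ for all $t\geq0$. This is the equation in \eqref{eq:Y}. The bound on $\vect Y$ follows from \eqref{eq:linear}, which gives
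\[
\cbS(t,s)\veu(s)^{\circ r}\leq M^p\cbS(t,s)\veu(s)\leq M^p\upe^{b(t-s)}\veu(t).
\]

Finally, let $t\geq\tau$ and apply Proposition \ref{prop:harnack} with $\vef=\veu(t-\tau)$ and with $\eta\upe^{-rb\tau}$ in place of $\eta$. By \eqref{eq:linear}, $\upe^{-b\tau}\vect h\leq\veu\leq\upe^{b\tau}\vect h$ in $[t-\tau,t]\times\R^n$. This gives \eqref{eq:key}, after renaming $D_\eta$.
\end{proof}

For $t\in[0,\tau]$ we have $\vev(t)\leq\cbS(t,0)\veu(0)\leq C\veo$. So \eqref{eq:linear} applies to both $\veu$ and $\vev$ on this interval, and there is $K_0\geq1$ such that
\begin{equation}\label{eq:initial}
K_0^{-1}\vev\leq\veu\leq K_0\vev\quad\text{in }[0,\tau]\times\R^n .
\end{equation}
It remains to treat the times $t\geq\tau$.

\begin{proof}[Proof of the lower bound]
Take $\eta=1/(2b\kappa)$. By \eqref{eq:hypg}, \eqref{eq:key} and $u_\flat\leq u_i\leq u_\sharp$,
\[
g_iu_i\leq b\,u_\sharp^r\leq bD_\eta u_i^r+\frac1{2\kappa}Z_i .
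\]
Let $\vew=\veu-\vect Y/(2\kappa)$. By \eqref{eq:Y}, $\veu/2\leq\vew\leq\veu$. In the equation for $\vew$, the terms in $\vect Z$ cancel:
\[
\cbQ\vew=-\veg\circ\veu-\frac1{2\kappa}\veu^{\circ r}+\frac1{2\kappa}\vect Z
\geq-\left(bD_\eta+\frac1{2\kappa}\right)\veu^{\circ r}\geq-b'\vew^{\circ r},
\]
where $b'=2^r(bD_\eta+1/(2\kappa))$. Choose $K\geq2K_0$ with $K^p\geq b'$. Then $\cbQ(K\vew)\geq-(K\vew)^{\circ r}$ for $t>\tau$, and $K\vew(\tau)\geq\vev(\tau)$ by \eqref{eq:initial}. The cooperative comparison principle gives $\vev\leq K\vew\leq K\veu$ for $t\geq\tau$.
\end{proof}

\begin{proof}[Proof of the upper bound]
We now use \eqref{eq:key} with $\eta=1/2$. Let $\delta=a/(2D_{1/2})$ and fix $\varepsilon=\delta/2$. Then $a\,u_\flat^r\geq2\delta u_\sharp^r-\delta Z_i$, so \eqref{eq:hypg} gives
\[
g_iu_i\geq a\,u_\flat^r-\varepsilon u_\sharp^r\geq\frac{3\delta}2u_\sharp^r-\delta Z_i\geq\frac{3\delta}2u_i^r-\delta Z_i .
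\]
Let $\vew=\veu+\delta\vect Y$. By \eqref{eq:Y}, $\veu\leq\vew\leq(1+\delta\kappa)\veu$ and
\[
\cbQ\vew=-\veg\circ\veu+\delta\veu^{\circ r}-\delta\vect Z\leq-\frac\delta2\veu^{\circ r}\leq-a'\vew^{\circ r},
\]
where $a'=\delta(1+\delta\kappa)^{-r}/2$. Choose $K\geq(1+\delta\kappa)K_0$ with $a'K^p\geq1$. Then $\cbQ(\vew/K)\leq-(\vew/K)^{\circ r}$ for $t>\tau$, and $\vew(\tau)/K\leq\vev(\tau)$. Hence $\veu\leq\vew\leq K\vev$ for $t\geq\tau$.
\end{proof}

\subsection{The comparison principle up to a constant (Theorem \ref{thm:main} and Corollary \ref{cor:comparison})}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R=2\rho$ and $\veg=\cbC[\veu]$. By Proposition \ref{prop:bound}, $\veu$ and $\veg$ are bounded in terms of $n,N,\rho,M$. By \ref{A4}, for $t\geq R$,
\[
\rho^{-1}\min\left(1,|B(0,1/\rho)|\right)u_\flat\leq g_i\leq N\rho\left(1+\int_{\R^n}\upe^{-|y|^2/(2\rho)}\upd y\right)u_\sharp .
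\]
So Theorem \ref{thm:general} applies with $p=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:comparison}]
Let $\vev,\vev^1,\dots,\vev^k$ be the corresponding solutions of \eqref{Coop}. The sum $\sum_j\vev^j$ is a super-solution of \eqref{Coop} that initially lies above $\vev$. Therefore $\veu\leq K\vev\leq K\sum_j\vev^j\leq K^2\sum_j\veu^j$.
\end{proof}

\subsection{Entire solutions (Theorem \ref{thm:entire})}

\begin{proof}
The system \eqref{Coop} is itself of the form \eqref{KPP}. By Proposition \ref{prop:bound}, a bounded entire solution $\vew$ of either system satisfies $\|\vew\|\leq M_0$. Let $\vew^k$ solve the other system for $t>-k$, with $\vew^k(-k)=\vew(-k)$. The assumptions are invariant under time shifts. So Theorem \ref{thm:main} with $M=M_0$ gives $K^{-1}\vew\leq\vew^k\leq K\vew$ for $t\geq-k$, with $K$ structural.

By the interior H\"older estimates, a subsequence of $(\vew^k)$ converges locally uniformly in $\R\times\R^n$. By dominated convergence in $\cbC$ and in \eqref{eq:duhamel}, the limit is an entire solution. It satisfies the same bounds.
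\end{proof}

\subsection{Extinction rates and persistence (Theorem \ref{thm:rate})}

\begin{proof}
For a constant $\delta>0$, we have $\cbQ(\delta y\bm\psi)=-\delta y^2\bm\psi$. So $\delta y\bm\psi$ is a super-solution of \eqref{Coop} if $\delta\bm\psi\geq\veo$, and a sub-solution if $\delta\bm\psi\leq\veo$. A large $\delta$ gives $\vev\leq Cy\veo$. If $\veu_{\upini}$ is uniformly positive, a small $\delta$ gives $\vev\geq C^{-1}y\veo$. Theorem \ref{thm:main} transfers both bounds to $\veu$. When $\lambda=0$, $y(t)=1/(1+t)$.
\end{proof}

\subsection{The Freidlin--G\"artner formula in ergodic media (Theorem \ref{thm:FG})}

Let $\square_x=x+[-\frac12,\frac12]^n$. For $t-s\geq T_0$, consider the random variable
\[
\gamma(s,y;t,x)=\ln\inf\left\{\Gamma_{i,j}(t,x';s,y')\ \middle|\ i,j\in[N],\ x'\in\square_x,\ y'\in\square_y\right\}.
\]
The cubes have unit volume. So the Chapman--Kolmogorov identity and \eqref{eq:G} give, whenever the terms are defined,
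\begin{equation}\label{eq:super}
\begin{gathered}
\gamma(s,y;t,x)\geq\gamma(s,y;t',x')+\gamma(t',x';t,x),\\
|\gamma(s,y;t,x)|\leq C\left(t-s+\frac{|x-y|^2}{t-s}\right).
\end{gathered}
\end{equation}
We first describe the linear problem.

\begin{lem}\label{lem:shape}
The limits in \eqref{eq:lyap} exist almost surely and are deterministic and independent of $(i,j)$. The function $\Lambda$ is finite and concave, and $\Lambda(c)\leq\beta-|c|^2/\beta$. Almost surely, locally uniformly in $(c,y)$,
\[
\lim_{t\to+\infty}\frac1t\gamma(0,0;t,tc)=\lim_{t\to+\infty}\frac1t\ln\Gamma_{i,j}(t,tc;0,y)=\Lambda(c).
\]
\end{lem}

\begin{proof}
Let $\Lambda_t(c)=\gamma(0,0;t,tc)/t$ and $\delta\in(0,1)$. By \eqref{eq:super}, for $c,c'$ in a fixed bounded set,
\begin{equation}\label{eq:equi}
\Lambda_{t'}(c')\geq\Lambda_t(c)-C\delta\quad\text{if }|c-c'|\leq\delta,\quad \delta t\geq T_0,\quad t'/t\in[1+\delta,1+2\delta].
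\end{equation}
Kingman's theorem \cite{Ki} states that a stationary superadditive process with expectations of at most linear size, divided by time, converges almost surely. So, almost surely, $\Lambda_{kT_0}(c')$ has a limit $\Lambda_\infty(c',\omega)$ as $k\to+\infty$, for all $c'\in\mathbb Q^n$. Applying \eqref{eq:equi} with one multiple of $T_0$ before $t$ and one after $t$, we get
\[
\limsup_{t\to+\infty}\sup_{|c-c'|\leq\delta}|\Lambda_t(c)-\Lambda_\infty(c',\omega)|\leq C\delta .
\]
Hence $\Lambda_t$ converges locally uniformly to a continuous function $\Lambda_\infty(\cdot,\omega)$.

Let $s\geq T_0$ and $y\in\R^n$. The inequality $\gamma(0,0;t,tc)\geq\gamma(0,0;s,y)+\gamma(s,y;t,tc)$ gives $\Lambda_\infty(c,\omega)\geq\Lambda_\infty(c,\sigma_{(s,y)}\omega)$ almost surely. Both sides have the same law, so they are almost surely equal. These shifts generate the group. By ergodicity, $\Lambda_\infty$ is deterministic. Taking expectations in
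\[
\gamma(0,0;2t,tc+tc')\geq\gamma(0,0;t,tc)+\gamma(t,tc;2t,tc+tc')
\]
and letting $t\to+\infty$ shows that $\Lambda_\infty$ is concave. By \eqref{eq:G}, $\Lambda_\infty(c)\leq\beta-|c|^2/\beta$.

For $y$ in a bounded set and $t\geq2T_0$, \eqref{eq:super} and Corollary \ref{cor:gap} give
\[
\gamma(T_0,0;t,x)-C\leq\ln\Gamma_{i,j}(t,x;0,y)\leq\gamma(-T_1,0;t+T_1,x)+C .
\]
By stationarity, $t^{-1}\ln\Gamma_{i,j}(t,tc;0,y)\to\Lambda_\infty(c)$ locally uniformly, almost surely. Laplace's method, with \eqref{eq:G} to control large $|x|/t$, then shows that $\lambda_{1,z}$ exists and that
\[
-\lambda_{1,z}=\max_{c\in\R^n}\left(\Lambda_\infty(c)-z\cdot c\right).
\]
By concave duality, $\Lambda=\Lambda_\infty$.
\end{proof}

By Theorem \ref{thm:main}, it is enough to prove (i)--(iii) for the solution $\vev$ of \eqref{Coop}. This solution is bounded. It is positive for $s\geq T_0$, by \eqref{eq:G} and \eqref{eq:linear}. For such $s$, let
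\[
m(s,y)=\ln\min_{i\in[N]}\min_{\square_y}v_i(s,\cdot).
\]
The same two estimates give, for $t-s\geq T_0$,
\begin{equation}\label{eq:rough}
m(t,x)\geq m(s,y)-C\left(t-s+\frac{|x-y|^2}{t-s}\right).
\end{equation}

We also need a sharper recursion. Given $\ell\geq T_0$, use \eqref{eq:upper} to choose $d_\ell>0$ such that $\upe^{-d_\ell}\cbS(t,s)\veo\leq\ell^{-1}\veo$ whenever $0\leq t-s\leq\ell$. Consider the solution of \eqref{Coop} that at time $s$ equals $\exp(\min(m(s,y),-d_\ell))\veo$ in $\square_y$ and $\vez$ elsewhere. It stays below $\vev$. Until time $s+\ell$ it also stays below $\ell^{-1}\veo$, so \eqref{eq:linear} applies to it with $b=1/\ell$. This yields
\begin{equation}\label{eq:rec}
m(s+\ell,x)\geq\min(m(s,y),-d_\ell)+\gamma(s,y;s+\ell,x)-1 .
\end{equation}

Fix $c\in\R^n$ and an integer $\ell\geq T_0$. Let $m_k=m(k\ell,k\ell c)$ for $k\geq1$, and let
\[
\gamma_k=\gamma(k\ell,k\ell c;(k+1)\ell,(k+1)\ell c)\qquad(k\in\mathbb Z).
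\]
The sequence $(\gamma_k)$ is bounded and stationary under $\sigma_{(\ell,\ell c)}$. Inequality \eqref{eq:rec} has the form of a queueing recursion, and we treat it as Loynes does \cite{Lo}. By induction, for $k\geq2$,
\begin{equation}\label{eq:loynes}
m_k\geq\min(m_1,-d_\ell)-\max_{1\leq j<k}\sum_{k'=j}^{k-1}(1-\gamma_{k'}).
\end{equation}
Let $\mathcal I_\ell$ be the $\sigma$-algebra of events invariant under $\sigma_{(\ell,\ell c)}$, and let $\overline\gamma_\ell=\mathbb E[\gamma_0\,|\,\mathcal I_\ell]$. By Lemma \ref{lem:shape} and bounded convergence, $\overline\gamma_\ell/\ell\to\Lambda(c)$ in $L^1$ as $\ell\to+\infty$. The convergence is therefore almost sure along a subsequence.

\begin{proof}[Proof of \textup{(i)}]
We have $\vev\leq C\veo$ and $\vev(t)\leq\cbS(t,0)\veu_{\upini}$. Lemma \ref{lem:shape} then gives the upper bound $\min(\Lambda,0)$, locally uniformly. Together with \eqref{eq:G} for large $|c|$, it also gives uniform decay on closed subsets of $\{\Lambda<0\}$.

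For the lower bound, \eqref{eq:loynes} and Birkhoff's theorem give, almost surely for all $c\in\mathbb Q^n$ and all $\ell$,
\[
\liminf_{k\to+\infty}\frac{m_k}{k\ell}\geq\min\left(\frac{\overline\gamma_\ell-1}\ell,0\right).
\]
Given $\delta\in(0,1)$, choose $\ell$ so that the right-hand side is at least $\min(\Lambda(c),0)-\delta$. For large $t$, apply \eqref{eq:rough} with $(s,y)=(k\ell,k\ell c)$, where $t/(k\ell)\in[1+\delta,1+2\delta]$. We obtain
\[
\liminf_{t\to+\infty}\inf_{|c'-c|\leq\delta}\frac{m(t,tc')}t\geq\min(\Lambda(c),0)-C\delta,
\]
with $C$ uniform for $c$ in bounded sets. A finite covering and the continuity of $\Lambda$ conclude.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Since $\Lambda(c)>0$, almost surely one of the invariant events $\{\overline\gamma_\ell>1\}$ occurs. We work on this event. The sequence
\[
\Delta_k=\sup_{-\infty<j<k}\ \sum_{k'=j}^{k-1}(1-\gamma_{k'})
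\]
is stationary. It is finite on the event, by Birkhoff's theorem for the inverse shift. By Birkhoff's theorem again, for each integer $D$, the set $\{k\geq1\ |\ \Delta_k>D\}$ has density $\mathbb P(\Delta_0>D\,|\,\mathcal I_\ell)$. On the event, this density tends to $0$ as $D\to+\infty$. For all other $k\geq2$, \eqref{eq:loynes} and \eqref{eq:rough} give
\[
m(t,tc)\geq\min(m_1,-d_\ell)-D-C\ell\quad\text{for }t\in[(k+1)\ell,(k+2)\ell].
\]
This proves (ii).
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
By \eqref{eq:unif} and Corollary \ref{cor:gap}, there is $\ell\geq T_0$ such that $\gamma(s,y;s+\ell,y+\ell c_0)\geq2$ for all $(s,y)$. Choose $\delta\in(0,1)$ so small that the compact set
\[
V'=\left\{\frac{c-\delta'c_0}{1-\delta'}\ \middle|\ c\in V,\ \delta'\in[0,\delta]\right\}
\]
is contained in $W$. For $c\in V$, let $k=\lfloor\delta t/\ell\rfloor$ and $(s,y)=(t-k\ell,tc-k\ell c_0)$. Then $y/s\in V'$, so (i) gives $m(s,y)\geq-o(t)$, uniformly in $c\in V$. Applying \eqref{eq:rec} $k$ times along the velocity $c_0$, we find
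\[
m(t,tc)\geq\min(m(s,y)+k,-d_\ell).
\]
Since $k$ grows linearly in $t$, the right-hand side equals $-d_\ell$ for large $t$, uniformly in $c\in V$.
\end{proof}

\end{document}
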